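\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\DeclareMathOperator{\tr}{Tr}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of large deviation asymptotics\\ for the log-Gamma Fredholm determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Claeys and Mauersberger on the large $n$ decay of the step function Fredholm determinant attached to the log-Gamma polymer. Their Riemann-Hilbert analysis is replaced by differential identities for Gram matrices of exponentials and two scalar comparison arguments. The error term improves from $O(n^{2/3})$ to $O(\log n)$, and the rate function appears as the integral of a square.
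\end{abstract}

\section{Introduction and main results}

Sepp\"al\"ainen's log-Gamma polymer \cite{S12} is one of the few directed lattice polymers that can be solved exactly. The law of its partition function is encoded in Fredholm determinants, from which typical fluctuations can be read off by a saddle point analysis. The lower tail is harder to reach, because the determinants are then extremely small and estimates on their kernels no longer suffice.

Claeys and Mauersberger \cite{CM} conjectured a formula for the lower tail rate function. The rigorous part of their work, \cite[Theorem 1.6]{CM}, shows that this formula gives the decay rate of a closely related determinant. Here we prove that theorem by elementary means, with a smaller error term. We do not address the conjecture itself.

\paragraph{Definition of the model.}
Let $d_{i,j}$, $1\le i,j\le n$, be independent random variables whose reciprocals have the Gamma distribution with shape $2\theta$. The partition function $Z_n(\theta)$ is the sum of $\prod_{(i,j)\in\pi}d_{i,j}$ over the up-right paths $\pi$ from $(1,1)$ to $(n,n)$. For $0<\theta<1/2$, put
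\begin{equation}\label{def:L}
L_n^\theta(t,t')=\frac{1}{(2\pi i)^2}\int_\Sigma dw\int_{\theta/2+i\R}dv\,\frac{W(v)}{W(w)}\frac{e^{-vt+wt'}}{v-w},
\qquad W(v)=\frac{\Gamma(\theta-v)^n}{\Gamma(\theta+v)^n},
\end{equation}
where $\Sigma$ is a counterclockwise circle with center $-\theta$ and radius less than $\theta$. Cafasso and Claeys \cite{CC} showed that $\mathbb E\exp(-e^{-x}Z_n(\theta))$ is the Fredholm determinant of the kernel $-(1+e^{x-t})^{-1}L_n^\theta(t,t')$ on $\R$. Replacing $(1+e^{x-t})^{-1}$ by $1_{(x,\infty)}(t)$ and taking $x=2ns/\theta$ gives the \emph{step function Fredholm determinant}
\begin{equation}\label{def:Q}
Q_n^\theta(s)=\det(1-L_n^\theta)_{L^2(2ns/\theta,\infty)}.
\end{equation}
This is the determinant of \cite{CM}, written in unscaled variables.

\paragraph{Known asymptotic results.}
Write $\psi=\Gamma'/\Gamma$. The free energy $\log Z_n(\theta)$ is concentrated near $-2n\psi(\theta)$ \cite{S12}, which corresponds to $s=-\theta\psi(\theta)$. Tracy-Widom fluctuations were established for small $\theta$ in \cite{BCR}, and upper tail large deviations in \cite{GS}. In the limit $\theta\to0$, $Q_n^\theta$ becomes the distribution function of the largest eigenvalue of a Laguerre-Wishart matrix, whose lower tail is known in detail \cite{J00,DIK}.

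For $\theta>0$, the only treatment of the lower tail of $Q_n^\theta$ that we know is \cite{CM}. There the determinant is related to a $2\times2$ Riemann-Hilbert problem, which is analyzed by nonlinear steepest descent in three ranges of $s$. The analysis uses a $g$-function, Airy parametrices, and a Painlev\'e II parametrix with uniform control for large parameter.

\paragraph{Main result.}
The rate function of \cite{CM} is defined as follows. For $0<s<-\theta\psi(\theta)$, set
\[
V_s(z)=\theta\psi(\theta+i\theta z/2)+\theta\psi(\theta-i\theta z/2)+2s,
\]
let $b=b(s,\theta)>0$ solve
\begin{equation}\label{def:b}
\int_0^1V_s(bt)\frac{dt}{\pi\sqrt{1-t^2}}=0,
\end{equation}
and put
\begin{equation}\label{def:F}
f(s,\theta)=\frac{b^2}{2\pi}\int_0^1V_s(bt)\sqrt{1-t^2}\,dt,\qquad
F(s,\theta)=-\int_s^{-\theta\psi(\theta)}f(t,\theta)\,dt.
\end{equation}

\begin{theorem}\label{thm:main}
For $\theta>0$ and $0<s<-\theta\psi(\theta)$, equation \eqref{def:b} has exactly one positive solution, and $F(s,\theta)>0$. Given $0<\epsilon<1$, let
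\[
\theta_0=\frac{\epsilon}{8\log(500/\epsilon)}.
\]
Then for all $n\ge1$, $0<\theta<\theta_0$ and $\epsilon<s<-\theta\psi(\theta)$, we have $Q_n^\theta(s)>0$ and
\begin{equation}\label{eq:main}
\left|\log Q_n^\theta(s)+n^2F(s,\theta)\right|\le1+36\log\left(1+\frac{n^{2/3}}{\epsilon}\right).
\end{equation}
In particular, $\log Q_n^\theta(s)=-n^2F(s,\theta)+O(n^{2/3})$ uniformly in this range.
\end{theorem}

\begin{remark}\label{rem:order}
In the statement of \cite[Theorem 1.6]{CM}, the quantifier over $\epsilon$ stands at the end of the sentence. The proof there fixes $\epsilon$ first and then obtains $\theta_0$ by continuity from $\theta=0$, see \cite[Propositions 3.5 and 4.1, Corollary 4.2]{CM}. We use the same order, and we do not claim that $\theta_0$ can be taken independent of $\epsilon$. See also Remark \ref{rem:contour}.
\end{remark}

\begin{remark}
The order $\log n$ cannot be improved uniformly in $\theta$, since the expansion at $\theta=0$ contains the term $-\frac1{12}\log n$ \cite[Formula (162)]{DIK}.
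\end{remark}

\paragraph{Methodology.}
Most of the proof concerns finite matrices. Given $a_1,\dots,a_N>0$, let $\mathcal V$ be the space of real solutions of $\prod_k(\frac{d}{dt}+a_k)h=0$. For distinct $a_k$, it is spanned by the functions $e^{-a_kt}$. Let $G(x)$ be the Gram matrix in $L^2(0,x)$ of a basis of $\mathcal V$. The ratio
\[
D(x)=\frac{\det G(x)}{\det G(\infty)}\in(0,1)
\]
does not depend on the basis. For $c\ge0$, put
\begin{equation}\label{def:m}
m(c)=\sum_{k=1}^N\frac{2}{(a_k^2+c)^{1/2}},\qquad
\sigma(c)^3=\sum_{k=1}^N\frac{8}{(a_k^2+c)^{3/2}}=-8\frac{dm}{dc}.
\end{equation}

\begin{proposition}\label{prop:gram}
Let $0<x<m(0)$, and define $c_*>0$ by $m(c_*)=x$. Then
\[
0\le-\log D(x)-\frac18\int_0^{c_*}(m(c)-x)^2dc
\le\frac12+36\log\left(1+\frac{m(0)-x}{4\sigma(c_*)}\right).
\]
\end{proposition}

To prove this, we deform each exponent $a_k$ to $\sqrt{a_k^2+c}$. In Section \ref{sec:id} we show that the $c$-derivative of $\log D(x)$ is exactly $\frac18(m-x)^2$ plus a product of two scalar functions. In Section \ref{sec:bounds} we bound this product, and we show that $\log D(x)\ge-1/2$ at $c=c_*$. In Section \ref{sec:fred} we expand $W$ as an infinite product and find that $Q_n^\theta(s)$ is, up to a bounded factor, a limit of determinants $D$. Theorem \ref{thm:main} follows in Section \ref{sec:proof}. No result of \cite{CM} is used.

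Several ingredients come from earlier work. The function $D$ is the distribution function of last passage percolation with exponential weights of rates $a_i+a_j$ \cite{BP,J07}. Our passage from finite products to Gamma functions, along rays at angles $\pm\pi/4$, follows Johansson \cite{J07}. The use of Gram matrices and the Lyapunov equation for determinants of Hankel operators is developed in \cite{Blower}. The formula for $(\log D)''$ below is a finite-dimensional form of the one of Tracy and Widom \cite{TW}, and the function $p$ is an analogue of one that occurs in the Baik-Rains distribution \cite{BR}. The identity in $c$ is of the same kind as the Virasoro constraints for matrix integrals \cite{vM}. Shifted exponents $\sqrt{a_k^2+c}$, with $c$ fixed by an equation like $m(c)=x$, appear in Br\'ezin and Gross's solution of the external field problem \cite{BG}. We have not found Proposition \ref{prop:gram}, or its proof by deformation and comparison, in the literature.

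\section{Differential identities for Gram determinants}\label{sec:id}

In this section the exponents $a_k$ are distinct, and we write $m$ for $2\sum_ka_k^{-1}$. Primes denote derivatives in $x$. Dots denote derivatives along the deformation $\sqrt{a_k^2+c}$ with $x$ fixed, so that $\dot a_k=1/(2a_k)$.

Let $\ve(t)$ be the column vector with entries $e^{-a_kt}$, let $A=\operatorname{diag}(a_1,\dots,a_N)$, and set
\[
G=\int_0^x\ve(t)\ve(t)^Tdt,\qquad
\langle\mathbf v,\mathbf w\rangle=\mathbf v^TG^{-1}\mathbf w,\qquad
K(t_1,t_2)=\langle\ve(t_1),\ve(t_2)\rangle.
\]
Thus $K$ is the kernel of the orthogonal projection of $L^2(0,x)$ onto $\mathcal V$. With $\vf=A^{-1}\ve(0)$ and $\vg=A^{-1}\ve(x)$, we define four functions of $x>0$:
\begin{align*}
\ell&=\log D(x),& u&=(-1)^{N-1}K(0,x),\\
p&=x-\langle\vf-\vg,\vf-\vg\rangle,& q&=\langle\vf+\vg,\vf+\vg\rangle-x.
\end{align*}

\begin{proposition}[Differential identities]\label{prop:id}
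We have $0<p\le x$ and
\begin{equation}\label{eq:x}
\ell''=-u^2,\qquad p'q'=-1,\qquad p''=2up',\qquad 0<u<p'/p.
\end{equation}
As $x\to\infty$,
\begin{equation}\label{eq:infty}
\ell,\ell'\to0,\qquad p'\to1,\qquad p=x-m+o(1),\qquad q=m-x+o(1).
\end{equation}
Along the deformation,
\begin{equation}\label{eq:c}
8\dot\ell=(m-x)^2+pq,\qquad -8\dot u=p'q+p/p'.
\end{equation}
\end{proposition}

Both inequalities for $u$ come from the following lemma.

\begin{lemma}\label{lem:sign}
For any distinct real exponents $a_1,\dots,a_N$, we have $(-1)^{N-1}K(0,x)>0$.
\end{lemma}

\begin{proof}
By Rolle's theorem, a nontrivial combination of $N$ real exponentials has at most $N-1$ real zeros. Hence $\Delta(t_1,\dots,t_N)=\det(e^{-a_it_j})$ has a constant nonzero sign for $t_1<\dots<t_N$. We have
\[
K(0,x)\det G=\int_{0<t_2<\dots<t_N<x}\Delta(0,t_2,\dots,t_N)\,\Delta(x,t_2,\dots,t_N)\,dt_2\cdots dt_N.
\]
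Indeed, if we expand both determinants along their first columns, the Cauchy-Binet (Andr\'eief) formula turns the integrals into the cofactors of $G$. Moving $x$ to the last position gives the sign $(-1)^{N-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:id}]
Since $G_{ij}=(1-e^{-(a_i+a_j)x})/(a_i+a_j)$, we have
\begin{equation}\label{eq:lyap}
G'=\ve(x)\ve(x)^T,\qquad AG+GA=\ve(0)\ve(0)^T-\ve(x)\ve(x)^T.
\end{equation}
The second relation can be written as $G^{-1}A^{-1}G+A^{-1}=G^{-1}(\vf\vf^T-\vg\vg^T)$. Put $\alpha=\langle\vf,\vf\rangle$, $\beta=\langle\vf,\vg\rangle$ and $\gamma=\langle\vg,\vg\rangle$. The traces of this matrix and of its square give
\begin{equation}\label{eq:traces}
m=\alpha-\gamma,\qquad
2\tr A^{-2}+2\tr(G^{-1}A^{-1}GA^{-1})=\alpha^2+\gamma^2-2\beta^2.
\end{equation}

\emph{Derivatives in $x$.} By \eqref{eq:lyap}, $\ell'=K(x,x)$ and $\ell''=-2\langle A\ve(x),\ve(x)\rangle-K(x,x)^2$. Evaluating the second relation in \eqref{eq:lyap} as a quadratic form at $G^{-1}\ve(x)$ gives $2\langle A\ve(x),\ve(x)\rangle=K(0,x)^2-K(x,x)^2$. Hence $\ell''=-u^2$.

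Let $\lambda=\langle\ve(x),\vf\rangle$ and $\mu=1+\langle\ve(x),\vg\rangle$. From \eqref{eq:lyap} and $\vg'=-\ve(x)$ we get
\[
\alpha'=-\lambda^2,\qquad\beta'=-\lambda\mu,\qquad\gamma'=1-\mu^2.
\]
Therefore $p'=(\mu-\lambda)^2$ and $q'=-(\mu+\lambda)^2$. As $\alpha-\gamma$ does not depend on $x$, we have $\mu^2-\lambda^2=1$, and so $p'q'=-1$. The limits \eqref{eq:infty} follow from $\ve(x),\vg\to0$ and $\alpha=m+\gamma$.

Next, $\vf-\vg=\int_0^x\ve(t)dt$, so
\[
\rho(t)=1-\langle\ve(t),\vf-\vg\rangle
\]
is the component of the constant function $1$ orthogonal to $\mathcal V$ in $L^2(0,x)$. Its squared norm is $p$, whence $0<p\le x$. Since $\partial_t\rho\in\mathcal V$ is orthogonal to $\rho$,
\[
\rho(0)^2=\rho(x)^2=(\mu-\lambda)^2=p'.
\]
Adjoining the exponent $0$ changes $K(0,x)$ into $K(0,x)+\rho(0)\rho(x)/p$. Lemma \ref{lem:sign}, applied with and without this exponent, gives $(-1)^N\rho(0)\rho(x)/p>u>0$. Thus $(-1)^N\rho(0)\rho(x)=p'$ and $0<u<p'/p$. By \eqref{eq:lyap}, the $x$-derivative of $\rho(0)$ is $-K(0,x)\rho(x)$. Hence $p''=-2K(0,x)\rho(0)\rho(x)=2up'$.

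\emph{Derivatives in $c$.} Since $\dot a_i+\dot a_j=(a_i+a_j)/(2a_ia_j)$, the formula for $G_{ij}$ gives
\[
2\dot G=x\,\vg\vg^T-A^{-1}GA^{-1}.
\]
By \eqref{eq:traces},
\[
8\tr(G^{-1}\dot G)=4\tr A^{-2}+4x\gamma-2\alpha^2-2\gamma^2+4\beta^2.
\]
The same computation for $G(\infty)$, where $\vg$ is absent, gives $4\tr A^{-2}-2m^2$. We subtract and use $m=\alpha-\gamma$ to obtain
\[
8\dot\ell=(m-x)^2+4\beta^2-(\alpha+\gamma-x)^2=(m-x)^2+pq.
\]
Finally, we differentiate this identity twice in $x$. By \eqref{eq:x} we have $q''=2u/p'$, and so
\[
-16u\dot u=2+p''q+2p'q'+pq''=2u\,(p'q+p/p').\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:gram}}\label{sec:bounds}

We keep the notation of Section \ref{sec:id} and write $\sigma^3=8\sum_ka_k^{-3}$. Put $Y=p/p'$. By \eqref{eq:x} and $p(0+)=0$,
\begin{equation}\label{eq:Y}
Y'=1-2uY,\qquad Y(x)=\int_0^x\exp\left(-2\int_t^xu\right)dt\le x.
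\end{equation}
We first treat the point $x=m$, where the deformation will end.

\begin{lemma}\label{lem:edge}
We have $-\frac12\le\ell(m)\le0$ and $p(m)q(m)\le Y(m)^2$. Moreover, $q>0$ on $(0,m]$.
\end{lemma}

\begin{proof}
The function $p'$ is positive and increases to $1$. By \eqref{eq:infty} and $q'=-1/p'$,
\[
p(m)=\int_m^\infty(1-p'),\qquad q(m)=\int_m^\infty\frac{1-p'}{p'}.
\]
Hence $0<q(m)\le p(m)/p'(m)=Y(m)$. Since $p\le Y$ and $q$ decreases, the last two claims follow. For the first one, \eqref{eq:x} gives $u^2\le up'/p=p''/(2p)$. So for $x\ge m$,
\[
\ell'(x)=\int_x^\infty u^2\le\frac{1-p'(x)}{2p(m)}.
\]
Integration over $(m,\infty)$ gives $0\le-\ell(m)\le\frac12$.
\end{proof}

\begin{lemma}\label{lem:pq}
For $0<x\le m$,
\[
Y^2\le\frac{4\sigma^3}{m-x+\sigma},\qquad 0<pq\le\frac{36\sigma^3}{m-x+4\sigma}.
\]
\end{lemma}

\begin{proof}
If the exponents are multiplied by a constant and $x$ is divided by it, then $p,q,Y,m,\sigma$ are divided by it too. We may therefore assume $\sigma=1$. Write $d=m-x$.

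Fix $x<m$ and deform the exponents for $0\le c\le c_*$, where $m(c_*)=x$. Since $\sigma(c)\le1$, \eqref{def:m} gives $c_*\ge8d$. Throughout the deformation, $q>0$ on $(0,x]$ by Lemma \ref{lem:edge}, so \eqref{eq:c} gives $-8\dot u\ge Y>0$ on $(0,x]$. Thus $u$ decreases with $c$ there, and by \eqref{eq:Y}, $Y(x)$ increases with $c$. We integrate $-8\dot u\ge Y$ over $[0,c_*]$ and use $u>0$ at $c=c_*$. For the original exponents this yields $u\ge c_*Y/8\ge dY$, and hence
\begin{equation}\label{eq:riccati}
Y'\le1-2dY^2\qquad\text{on }(0,m).
\end{equation}

Let $\overline Y=2(d+1)^{-1/2}$. By \eqref{eq:Y}, $Y<\overline Y$ near $x=0$. At a first point of $(0,m)$ with $Y=\overline Y$, we would have $Y'\ge\overline Y'$. But at such a point \eqref{eq:riccati} gives
\[
Y'\le1-\frac{8d}{d+1}<\left(1-\frac{d}{d+1}\right)^2\le(d+1)^{-3/2}=\overline Y'.
\]
So $Y\le\overline Y$ on $(0,m]$, which is the first bound.

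Now let $E=pq$ and $\overline E=36/(d+4)$. By Lemma \ref{lem:edge}, $E>0$ on $(0,m]$ and $E(m)\le4<\overline E(m)$. At a last point of $(0,m)$ with $E=\overline E$, we would have $E'\le\overline E'$. But $p'q'=-1$ and $Y^2\le16/(d+4)$, so at such a point
\[
E'=\frac{E-Y^2}{Y}\ge\frac{5}{(d+4)^{1/2}}\ge\frac{40}{(d+4)^2}>\overline E'.
\]
So $E\le\overline E$ on $(0,m]$.
\end{proof}

We can now prove Proposition \ref{prop:gram}. The determinant $D(x)$ is continuous in the exponents, as one sees from the basis of $\mathcal V$ with initial values $h_j^{(i)}(0)=\delta_{ij}$, $0\le i,j<N$. So we may assume that the exponents are distinct. They then remain distinct under the deformation. Integrating \eqref{eq:c} gives
\[
-\log D(x)-\frac18\int_0^{c_*}(m(c)-x)^2dc=-\ell\big|_{c=c_*}+\frac18\int_0^{c_*}pq\,dc.
\]
The first term on the right lies in $[0,\frac12]$ by Lemma \ref{lem:edge}. By Lemma \ref{lem:pq}, \eqref{def:m} and $\sigma(c)\ge\sigma(c_*)$, the second term is positive and at most
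\[
36\int_0^{c_*}\frac{-\dot m(c)\,dc}{m(c)-x+4\sigma(c_*)}=36\log\left(1+\frac{m(0)-x}{4\sigma(c_*)}\right).
\]
This proves the proposition.\qed

\section{Reduction of the step function Fredholm determinant}\label{sec:fred}

For $\kappa>0$, let $\Lambda_\kappa$ be the contour $\Re v=\max\{\kappa,|\Im v|\}$, oriented upwards. Let $H_\kappa[\phi]$ be the Hankel operator on $L^2(0,\infty)$ with kernel
\[
\frac1{2\pi i}\int_{\Lambda_\kappa}\phi(v)e^{-v(t+t')}dv.
\]
All our symbols satisfy $\phi(\bar v)=\overline{\phi(v)}$, so these kernels are real and symmetric. The rank one kernel $e^{-v(t+t')}$ has trace norm $1/(2\Re v)$, and therefore
\begin{equation}\label{eq:tracenorm}
\|H_\kappa[\phi]\|_1\le\frac1{4\pi\kappa}\int_{\Lambda_\kappa}|\phi(v)|\,|dv|.
\end{equation}

\subsection{Finite products}

Consider symbols of the form
\begin{equation}\label{eq:finite}
\phi(v)=e^{-xv}B(v),\qquad B(v)=\prod_{k=1}^N\frac{a_k+v}{a_k-v},\qquad x,a_1,\dots,a_N>0.
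\end{equation}
For these, $H[\phi]:=H_\kappa[\phi]$ is the same for all $0<\kappa<\min_ka_k$.

\begin{lemma}\label{lem:hankel}
For $\phi$ as in \eqref{eq:finite},
\[
\det(1-H[\phi]^2)=D(x),\qquad
1-\|H[\phi]\|^2=\min_{0\ne h\in\mathcal V}\frac{\int_0^xh^2}{\int_0^\infty h^2}.
\]
For two symbols of this form, $\|H[\phi_1\phi_2]\|\le\|H[\phi_1]\|+\|H[\phi_2]\|$.
\end{lemma}

\begin{proof}
Let $U_\phi$ be the operator on $L^2(\R)$ that multiplies the transform $\int h(t)e^{vt}dt$, $v\in i\R$, by $\phi(v)$. It is unitary because $|\phi|=1$ on $i\R$. Let $P_\pm$ be the projections onto $L^2(\R_\pm)$, and let $Jh(t)=h(-t)$.

By partial fractions, $B(v)=(-1)^N+\int_0^\infty\chi(t)e^{vt}dt$ on $i\R$, where $-\chi(t)$ is the sum of the residues of $B(v)e^{-vt}$. Thus $U_\phi h(t)=(-1)^Nh(t+x)+\int_0^\infty\chi(r)h(t+x-r)dr$. Closing $\Lambda_\kappa$ to the right shows that $H[\phi]$ has kernel $\chi(x+t+t')$. Hence $H[\phi]=P_+U_\phi P_-J$ on $L^2(\R_+)$. The norm inequality follows from $U_{\phi_1\phi_2}=U_{\phi_1}(P_-+P_+)U_{\phi_2}$.

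Translation by $x$ turns $H[\phi]^2=P_+U_\phi P_-U_\phi^*P_+$ into $1_{(x,\infty)}U_BP_-U_B^*1_{(x,\infty)}$. By the Paley-Wiener theorem, $U_BL^2(\R_+)$ consists of the functions in $L^2(\R_+)$ whose transforms vanish at the points $-a_k$, with multiplicity. These are the functions in $L^2(\R_+)$ orthogonal to $\mathcal V$. So $U_BP_-U_B^*=P_-+\Pi$, where $\Pi$ is the orthogonal projection onto the span of $\mathcal V$ in $L^2(\R_+)$. The nonzero eigenvalues of $H[\phi]^2$ are therefore those of $\Pi1_{(x,\infty)}\Pi$ on $\mathcal V$, which has matrix $1-G(\infty)^{-1}G(x)$. Both formulas follow.
\end{proof}

\subsection{The Gamma symbol}

From now on, $\epsilon,\theta,s,n$ are as in \eqref{eq:main}. In particular $\theta<\epsilon/49$. Since $\psi(1+\theta)>-1$,
\begin{equation}\label{def:y}
y:=2n\left(\frac s\theta+\psi(1+\theta)\right)\ge\frac{n\epsilon}{\theta}>49.
\end{equation}
Let $\omega(z)=\frac{1+z}{1-z}e^{-2z}$. By the Weierstrass product for $\Gamma$, the function $\Phi(v)=W(v)e^{-2nsv/\theta}$ is the limit as $M\to\infty$ of
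\[
\Phi_M(v)=e^{-yv}\left(\frac{\theta+v}{\theta-v}\right)^nR_M(v),\qquad
R_M(v)=\prod_{k=1}^M\omega\left(\frac v{\theta+k}\right)^n.
\]
The symbol $\Phi_M$ has the form \eqref{eq:finite}. Its exponents are $\theta,\theta+1,\dots,\theta+M$, each repeated $n$ times, and its value of $x$ is
\[
x_M=y+2n\sum_{k=1}^M\frac1{\theta+k}.
\]
Let $D_M$ be the corresponding value of $D(x_M)$.

\begin{proposition}\label{prop:reduction}
The limit $D_\infty=\lim_{M\to\infty}D_M$ exists. Both $D_\infty$ and $Q_n^\theta(s)$ are positive, and $|\log Q_n^\theta(s)-\log D_\infty|\le\frac12$.
\end{proposition}

We need two norm estimates. Put
\[
\delta=(\epsilon/50)^{2n},\qquad H=H_{\theta/2}[\Phi],\qquad\widetilde H=H_{1/2}[\Phi].
\]

\begin{lemma}\label{lem:norms}
We have $H[\Phi_M]\to H$ in trace norm, $\|\widetilde H\|_1\le\delta/10$, and $\|H\|\le1-2\delta/5$.
\end{lemma}

\begin{proof}
We use $\log\omega(z)=2\int_0^1\frac{z^3r^2}{1-z^2r^2}dr$. The real part of the integrand has the sign of $\Re(z^3)-r^2|z|^4\Re z$, so $|\omega(z)|\le1$ for $0\le\Re z\le|\Im z|$. For $|z|^2\le\frac12$, the same formula gives $|\log\omega(z)|\le\frac43|z|^3$. Since $\frac43\,2^{-3/2}\sum_{k\ge1}k^{-3}<1$, we obtain
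\begin{equation}\label{eq:R}
|R_M(v)|\le e^n\qquad\text{for }0\le\Re v\le\max\{\tfrac12,|\Im v|\}.
\end{equation}
The convergence in trace norm now follows from \eqref{eq:tracenorm} and dominated convergence.

Write $\Phi_M=\phi_1\phi_2$, with $\phi_1=e^{-yv/2}(\frac{\theta+v}{\theta-v})^n$ and $\phi_2=e^{-yv/2}R_M$. Both factors have the form \eqref{eq:finite}, and $H[\phi_2]=H_{1/2}[\phi_2]$. On $\Lambda_{1/2}$ we have $|\frac{\theta+v}{\theta-v}|\le3$, so $|\Phi|$ and $|\phi_2|$ are at most $9^ne^{-y\Re v/2}$ there. By \eqref{eq:tracenorm}, \eqref{def:y} and the choice of $\theta_0$,
\begin{equation}\label{eq:small}
\|\widetilde H\|_1,\ \|H[\phi_2]\|_1\le\frac{1+4\sqrt2/y}{2\pi}\,9^ne^{-y/4}
\le9^n\left(\frac\epsilon{500}\right)^{2n}\le\frac\delta{10}.
\end{equation}

For $\phi_1$, the space $\mathcal V$ consists of the functions $P(\theta t/n)e^{-\theta t}$ with $P$ a polynomial of degree less than $n$. The Legendre polynomial of degree $j$ is bounded by $\max\{1,2|z|\}^j$ for real $z$, and $\max\{1,2|4t/\epsilon-1|\}\le\frac{16}\epsilon e^{t/2}$ for $t\ge0$. Expanding $P$ in Legendre polynomials on $(0,\epsilon/2)$ and applying the Cauchy-Schwarz inequality, we get
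\[
P(t)^2\le\frac{2n^2}\epsilon\left(\frac{16}\epsilon\right)^{2n-2}e^{nt}\int_0^{\epsilon/2}P^2,\qquad t\ge0.
\]
Consequently,
\[
\int_0^\infty P^2e^{-2nt}dt\le ne^n\left(\frac{16}\epsilon\right)^{2n}\int_0^{\epsilon/2}P^2e^{-2nt}dt
\le\frac1\delta\int_0^{\epsilon/2}P^2e^{-2nt}dt.
\]
Since $y/2\ge\frac n\theta\cdot\frac\epsilon2$, Lemma \ref{lem:hankel} gives $\|H[\phi_1]\|\le\sqrt{1-\delta}\le1-\delta/2$. By the same lemma and \eqref{eq:small}, $\|H[\Phi_M]\|\le1-\delta/2+\delta/10$. We conclude by letting $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
We have $1/W(w)=W(-w)$. By \eqref{eq:R}, the $v$-contour in \eqref{def:L} can be bent to $\Lambda_{\theta/2}$, so for $t,t'>0$,
\[
L_n^\theta\left(\tfrac{2ns}\theta+t,\tfrac{2ns}\theta+t'\right)
=\frac1{(2\pi i)^2}\int_\Sigma dw\int_{\Lambda_{\theta/2}}dv\,\Phi(v)\Phi(-w)\frac{e^{-vt+wt'}}{v-w}.
\]
Inserting $\frac1{v-w}=\int_0^\infty e^{-(v-w)r}dr$, we see that this is the kernel of $HH^0$, where $H^0$ is the finite rank operator with kernel
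\[
\frac1{2\pi i}\int_\Sigma\Phi(-w)e^{w(t+t')}dw=-\operatorname*{Res}_{v=\theta}\Phi(v)e^{-v(t+t')}.
\]
The only pole of $\Phi$ between $\Lambda_{\theta/2}$ and $\Lambda_{1/2}$ is $\theta$, so $H^0=H-\widetilde H$. Hence
\[
Q_n^\theta(s)=\det(1-H^2+H\widetilde H)=\det(1-H^2)\det(1+T),\qquad T=(1-H^2)^{-1}H\widetilde H.
\]
By Lemmas \ref{lem:hankel} and \ref{lem:norms}, $D_M\to\det(1-H^2)>0$ and
\[
\|T\|_1\le\frac{\|\widetilde H\|_1}{1-\|H\|}\le\frac14.
\]
Therefore $\det(1+T)$ is the exponential of the real number $\sum_{k\ge1}(-1)^{k-1}\tr(T^k)/k$, whose modulus is at most $\log\frac43<\frac12$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first bring $F$ into the form that appears in Proposition \ref{prop:gram}. For $r\ge0$, let
\[
S(r)=-\theta\psi(\theta)+\theta\sum_{k=0}^\infty\left(\frac1{\sqrt{(\theta+k)^2+\theta^2r^2/4}}-\frac1{\theta+k}\right).
\]
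This function is continuous and decreases strictly from $-\theta\psi(\theta)$ to $-\infty$. We write $z_+=\max\{z,0\}$.

\begin{lemma}\label{lem:F}
For $\theta>0$ and $0<s<-\theta\psi(\theta)$, equation \eqref{def:b} is equivalent to $S(b)=s$, and
\begin{equation}\label{eq:square}
F(s,\theta)=\frac14\int_0^\infty(S(r)-s)_+^2\,r\,dr.
\end{equation}
\end{lemma}

\begin{proof}
We integrate the series $\psi(z)-\psi(\theta)=\sum_{k\ge0}(\frac1{\theta+k}-\frac1{z+k})$ term by term, using
\[
\frac2\pi\int_0^1\frac a{a^2+ct^2}\,\frac{dt}{\sqrt{1-t^2}}=\frac1{\sqrt{a^2+c}}.
\]
This is allowed because the terms have nonnegative real parts for $\Re z=\theta$. The result is
\[
s-S(r)=\int_0^1\frac{V_s(rt)\,dt}{\pi\sqrt{1-t^2}}=\int_0^r\frac{V_s(z)\,dz}{\pi\sqrt{r^2-z^2}},
\]
which proves the first claim. Multiplying by $r$ and integrating over $(0,b)$ gives
\[
-\int_0^\infty(S(r)-s)_+\,r\,dr=\frac1\pi\int_0^bV_s(z)\sqrt{b^2-z^2}\,dz=2f(s,\theta).
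\]
An integration in $s$ yields \eqref{eq:square}.
\end{proof}

The lemma shows that $b$ exists and is unique, and that $F>0$. To prove \eqref{eq:main}, we apply Proposition \ref{prop:gram} to $D_M$. For its exponents,
\begin{equation}\label{eq:mM}
m(c)-x_M=\frac{2n}{\sqrt{\theta^2+c}}-y+2n\sum_{k=1}^M\left(\frac1{\sqrt{(\theta+k)^2+c}}-\frac1{\theta+k}\right).
\end{equation}
Since $\psi(1+\theta)=\psi(\theta)+1/\theta$, we have
\[
m(0)-x_M=\frac{2n}\theta-y=\frac{2n}\theta\left(-\theta\psi(\theta)-s\right)>0,
\]
so the proposition applies. The sum in \eqref{eq:mM} is nonpositive, and hence $2n(\theta^2+c_*)^{-1/2}\ge y$. Keeping only the $n$ exponents equal to $\theta$ in \eqref{def:m}, we get $\sigma(c_*)\ge n^{-2/3}y$. By \eqref{def:y},
\[
\frac{m(0)-x_M}{4\sigma(c_*)}\le\frac{2n/\theta}{4n^{-2/3}y}\le\frac{n^{2/3}}\epsilon.
\]
For $c=\theta^2r^2/4$, the expression \eqref{eq:mM} decreases to $\frac{2n}\theta(S(r)-s)$ as $M\to\infty$, and its positive part is bounded with compact support. Dominated convergence and \eqref{eq:square} give
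\[
\frac18\int_0^\infty(m(c)-x_M)_+^2\,dc\longrightarrow\frac{n^2}4\int_0^\infty(S(r)-s)_+^2\,r\,dr=n^2F(s,\theta).
\]
In the limit $M\to\infty$, Proposition \ref{prop:gram} therefore reads
\[
0\le-\log D_\infty-n^2F(s,\theta)\le\frac12+36\log\left(1+\frac{n^{2/3}}\epsilon\right).
\]
Together with Proposition \ref{prop:reduction}, this proves Theorem \ref{thm:main}.\qed

\begin{remark}\label{rem:contour}
We needed $\theta$ small in terms of $\epsilon$ in order to discard $\widetilde H$, which carries the poles $\theta+1,\theta+2,\dots$. We sketch why the same poles restrict the method of \cite{CM}; nothing above depends on this. The contour $\Sigma^+$ of \cite[Section 3]{CM} must cross the segment $\zeta=2iv/\theta$, $\theta<v<\theta+1$, and the off-diagonal entry of its jump matrix must be small there. Computing the $g$-function explicitly, one finds that this entry has modulus
\[
\prod_{k\ge0}|\omega(z_k)|^n,\qquad z_k=\left(\frac{v^2+\theta^2b^2/4}{(\theta+k)^2+\theta^2b^2/4}\right)^{1/2}.
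\]
For small $\theta$ one has $S(4/\theta)\approx0.25\,\theta$. So if $s<\theta/5$, then $\theta b>4$ and every $z_k$ lies in $(0,1.15)$, where $|\omega|>1$. No suitable contour exists in that range. This is why we read \cite[Theorem 1.6]{CM} as in Remark \ref{rem:order}.
\end{remark}

\end{document}
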